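\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ccG}{\mathcal{G}}
\newcommand{\ccH}{\mathcal{H}}
\newcommand{\ccT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On the degree bound for phylogenetic semigroups of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nska, Buczy\'nski, Kubjas and Micha\l{}ek proved that the phylogenetic
semigroup of a graph with first Betti number $g$ is generated in degree at most
$g+1$. We give a short proof that quotes no earlier result. It treats a labelling
as an edge colouring, and uses only the switching of two colours and one linear
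dependence modulo~$2$. We also give a quick example attaining the bound for
even~$g$.
\end{abstract}

{\footnotesize
\noindent\textbf{keywords:}
phylogenetic semigroup, semigroup generators, graph labellings, edge colourings,
Kempe switch, normal polytope.\par}

\section{Introduction}\label{sect_intro}

Let $\ccG$ be a finite undirected graph. It may have loops, parallel edges, several
components and vertices of any valency. Its \textbf{phylogenetic semigroup}
$\tau(\ccG)$ is a graded semigroup whose elements label the edges by non-negative
integers (we recall the definition in \S\ref{sect_definitions}). For a tree it
describes the toric variety of the binary Jukes-Cantor model, studied in
\cite{BW07}. The construction was extended to trivalent graphs in \cite{Bucz12} and
to all graphs in \cite{BBKM13}.

The same labellings appear outside phylogenetics. Jeffrey and Weitsman \cite{JW92}
used them to count Bohr-Sommerfeld fibres in moduli spaces of flat
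$SU(2)$-connections. Their semigroup algebras are toric degenerations of certain Cox
rings, by Sturmfels and Xu \cite{SX10}, and of algebras of conformal blocks, by
Manon \cite{Mano09}.

Our subject is the main theorem of Buczy\'nska, Buczy\'nski, Kubjas and
Micha\l{}ek. We prove it in Section~\ref{sect_upper_bound}.

\begin{thm}[\cite{BBKM13}]\label{thm_upper_bound}
If $\ccG$ has first Betti number $g$, then every element of $\tau(\ccG)$ of degree
at least $g+2$ is a sum of two non-zero elements. Thus all minimal generators of
$\tau(\ccG)$ have degree at most $g+1$.
\end{thm}

The cases known before \cite{BBKM13} were trivalent trees \cite{BW07}, all trees
\cite{DBM12}, and trivalent graphs with $g=1$ \cite{Bucz12}. Kubjas \cite{Kubj13}
later gave a short deduction of the case $g=1$ from the case of trees. For general
$g$ we know of no proof other than the original one.

That proof cuts $\ccG$ open to a tree and writes the given element as a sum of
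degree one elements of the tree, with as few mismatches at the cuts as possible. It
then selects some of the summands by a dependence modulo~$2$, and repairs their
mismatches by exchanges. We keep this plan, which is due to \cite{BBKM13}. The work
in carrying it out lies in two ingredients, and we replace each by an argument of a
few lines.
\begin{itemize}
\item The first is the case of trees, which \cite{BBKM13} quotes from \cite{DBM12}.
There it is derived from a reduction to claw trees, the quadratic Gr\"obner basis
of Chifman and Petrovi\'c \cite{CP07}, and a criterion of Ohsugi and Hibi
\cite{OH99}. Here it takes at most two switches of colours
(Lemma~\ref{lem_tree}).
\item The second is the exchange lemma of \cite[\S3.1]{BBKM13}. It is proved there
by building a sequence of paths in the tree, with three cases at each step, and
then examining every way in which the construction can stop. We glue the cuts back
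together and switch two colours on a whole connected component. Minimality shows at
once that this disturbs no other cut (Lemma~\ref{lem_isolated}), so the recursion
and its cases disappear.
\end{itemize}
Switching two colours on a component is the classical device of Kempe.
Lemma~\ref{lem_isolated} is an analogue of the lemma on optimal edge colourings in
Fournier's proof of Vizing's theorem, see \cite[Lem.~6.1.2]{BM76}. Switching on a
branch of a tree appears in \cite{Kubj13} under the name of branch swapping.

The bound is attained for even $g$, as shown in \cite{BBKM13} with a trivalent
caterpillar graph. In Section~\ref{sect_sharp} we recover this fact with a graph
that need not be trivalent, but is quicker to analyse.

\begin{prop}\label{prop_sharp}
For each even $g\ge 2$, some graph with first Betti number $g$ has a minimal
generator of degree $g+1$ in its phylogenetic semigroup.
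\end{prop}

\section{The semigroup of a graph}\label{sect_definitions}

This section recalls the definitions of \cite[\S2]{BBKM13} and records the one
inequality that we need. A \textbf{leaf} is a vertex of valency one, and all other
vertices are \textbf{inner}. As in \cite{BBKM13}, a \textbf{tree} is a graph without
cycles, not necessarily connected. We write $\delta(v)$ for the set of edges at a
vertex $v$, and $\sd$ for the symmetric difference of sets.

\begin{defin}
A \textbf{network} on a tree $\ccT$ is a set of edges containing an even number of
edges at each inner vertex. Let $P(\ccT)$ be the convex hull of the indicator
vectors of the networks. An element of \textbf{degree} $d\in\ZZ_{\ge0}$ of
$\tau(\ccT)$ is an integer labelling $\omega\in d\,P(\ccT)$ of the edges such that
$\sum_{e\in\delta(v)}\omega(e)$ is even at each inner vertex $v$. The degree is
part of the data, and addition adds both labels and degrees.
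\end{defin}

Let $\omega\in\tau(\ccT)$ have degree $d$. Then $0\le\omega(e)\le d$ for all $e$.
Moreover, if $v$ is an inner vertex and $F\subset\delta(v)$ has odd size, then
\begin{equation}\label{eq_odd}
\sum_{e\in F}\bigl(d-\omega(e)\bigr)+\sum_{e\in\delta(v)\setminus F}\omega(e)\ \ge\ d .
\end{equation}
Indeed, for a network, with $d=1$, the left side counts the edges at $v$ on which
the network differs from $F$, and by parity there is at least one. The general case
follows because both sides are linear in $(d,\omega)$. These are the familiar
inequalities of the parity polytope \cite{Jero75}.

Now let $\ccG$ have first Betti number $g$, and choose $g$ edges whose removal
leaves no cycle. Subdivide each of them by a new vertex, called a
\textbf{midpoint}, and denote the resulting graph by $\ccH$. The two edges at a
midpoint $v$ are denoted $\underline{e}_v$ and $\overline{e}_v$. Splitting every
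midpoint into two leaves turns $\ccH$ into a tree $\ccT$ with the same set of edges.

\begin{defin}
The \textbf{phylogenetic semigroup} of $\ccG$ is
\[
\tau(\ccG)=\{\omega\in\tau(\ccT)\mid
\omega(\underline{e}_v)=\omega(\overline{e}_v)\text{ for every midpoint }v\}.
\]
A \textbf{minimal generator} is a non-zero element that is not a sum of two
non-zero elements.
\end{defin}

The semigroup does not depend on the $g$ chosen edges. We do not need this fact,
since our proof works for any choice.

\section{The upper bound}\label{sect_upper_bound}

We prove Theorem~\ref{thm_upper_bound} in three steps. First we view a labelling as
a colouring, and show that on $\ccT$ every colour can be made a network. Next we
pass to $\ccH$, where a colour may fail the parity condition at the midpoints, and
study colourings with the fewest failures. Finally we divide the colours into two
groups, each of which sums to an element of $\tau(\ccG)$.

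\subsection{Colourings of a tree}

\begin{defin}
Let $\omega\in\tau(\ccT)$ have degree $d$. A \textbf{colouring} of $\omega$ is a
sequence $E_1,\dots,E_d$ of sets of edges such that each edge $e$ lies in exactly
$\omega(e)$ of them. Colour $i$ is \textbf{odd} at an inner vertex $v$ (of $\ccT$
or of $\ccH$) if $|E_i\cap\delta(v)|$ is odd. In that case the pair $(v,i)$ is a
\textbf{defect}.
\end{defin}

To \textbf{switch} colours $i$ and $j$ on a set $S\subset E_i\sd E_j$ is to replace
$E_i,E_j$ by $E_i\sd S$, $E_j\sd S$. The result is again a colouring of $\omega$.
At a vertex meeting an odd number of edges of $S$, both colours change parity, and
at any other vertex neither does. If $S$ contains all edges of $E_i\sd E_j$ at some
vertex, then at that vertex the two colours simply trade places.

\begin{lem}\label{lem_tree}
Every $\omega\in\tau(\ccT)$ has a colouring with no defects on $\ccT$, that is, a
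colouring by networks.
\end{lem}

\begin{proof}
Colourings exist because $0\le\omega(e)\le d$. Take one with the fewest defects,
and suppose it has a defect at $v$. As $\sum_{e\in\delta(v)}\omega(e)$ is even, at
least two colours are odd at $v$, say $1$ and $2$.

Given an edge $a\in E_i\sd E_j$ at $v$, we may switch $i$ and $j$ \emph{along $a$},
that is, on all edges of $E_i\sd E_j$ in the branch that leaves $v$ through $a$.
This changes the parity of both colours at $v$. At the other vertices of the branch
the colours trade places, so the number of defects away from $v$ stays the same.

If $E_1$ and $E_2$ differ on an edge at $v$, switching along it removes two
defects. Hence they contain the same set $F$ of edges at $v$. The left side of
\eqref{eq_odd} equals $\sum_{i=1}^d|(E_i\cap\delta(v))\sd F|$. This sum is at least
$d$ and its first two terms vanish, so some $E_j$ differs from $F$ on two edges
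$a,b$ at $v$. Switch $1$ and $j$ along $a$, and then $2$ and $j$ along $b$. Now $1$
and $2$ are even at $v$, and $j$ has its original parity. Again two defects have
gone, a contradiction.
\end{proof}

\subsection{Colourings with the fewest defects}

From now on $\omega\in\tau(\ccG)$, and defects are counted on $\ccH$. Call a
colouring \textbf{admissible} if all its defects are at midpoints, or equivalently,
if every $E_i$ is a network on $\ccT$. Such colourings exist by
Lemma~\ref{lem_tree}. Call an admissible colouring \textbf{optimal} if no admissible
colouring of $\omega$ has fewer defects.

\begin{lem}\label{lem_isolated}
Suppose that colours $i\ne j$ of an optimal colouring are both odd at $v$. Let $K$
be the connected component of $v$ in the subgraph of $\ccH$ with edge set
$E_i\sd E_j$. Then neither $i$ nor $j$ is odd at any other vertex of $K$.
\end{lem}

\begin{proof}
Suppose one of them is odd at a vertex $w\ne v$ of $K$; then $w$ is a midpoint.
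Switch $i$ and $j$ on a path in $K$ from $v$ to $w$. Parities change only at $v$
and $w$, so the colouring remains admissible. Two defects disappear at $v$. At $w$,
at least one of the two colours was odd before, so at most one is odd now. This
contradicts optimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper_bound}]
Let $\omega\in\tau(\ccG)$ have degree $d\ge g+2$, and take an optimal colouring.
For a midpoint $v$ put
\[
A_v=\{i\mid \underline{e}_v\in E_i,\ \overline{e}_v\notin E_i\},\qquad
B_v=\{i\mid \underline{e}_v\notin E_i,\ \overline{e}_v\in E_i\}.
\]
Then $A_v\cup B_v$ is the set of colours odd at $v$, and $|A_v|=|B_v|$ because
$\omega(\underline{e}_v)=\omega(\overline{e}_v)$. A homogeneous system of $g$ linear
equations over $\ZZ_2$ in $d-1>g$ unknowns has a non-zero solution. Hence there is
a non-empty set $R\subset\{1,\dots,d-1\}$ for which all $g$ numbers
\[
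b_v=|A_v\cap R|-|B_v\cap R|
\]
are even.

Suppose some $b_v\neq0$; by symmetry, let $b_v>0$. Since $|A_v|=|B_v|$, there are
colours $i\in A_v\cap R$ and $j\in B_v\setminus R$. Switch them on the whole
component $K$ of Lemma~\ref{lem_isolated}, so that they trade places at every vertex
of $K$. At the inner vertices of $K$ other than $v$ both were even, and they stay
even. So among the sets $A_w,B_w$ the only change is that $i$ moves from $A_v$ to
$B_v$, and $j$ moves from $B_v$ to $A_v$. The defects are the same as before, so
the colouring is still optimal, and $b_v$ has dropped by $2$. Repeating this step,
we make every $b_v$ zero.

Let $\omega'\in\tau(\ccT)$ be the sum of the networks $E_i$ with $i\in R$, and let
$\omega''\in\tau(\ccT)$ be the sum of the others. At each midpoint
$\omega'(\underline{e}_v)-\omega'(\overline{e}_v)=b_v=0$. Therefore $\omega'$ and
$\omega''=\omega-\omega'$ lie in $\tau(\ccG)$. Their degrees $|R|$ and $d-|R|$ are
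positive.
\end{proof}

\section{The bound is attained for even $g$}\label{sect_sharp}

The example below is modelled on the regular graphs of odd degree with no proper
regular factor, which go back to Sylvester and Petersen \cite{Pete91}.

\begin{proof}[Proof of Proposition~\ref{prop_sharp}]
Take a star with centre $c$ and edges $s_0,\dots,s_g$, and attach a loop at the
outer end of each of $s_1,\dots,s_g$. Let $\omega$ have degree $d=g+1$, with label
$g$ on every $s_k$ and label $g/2$ on every loop.

For $i=0,\dots,g$, form a network on $\ccT$ from the $g$ edges $s_k$ with $k\ne i$,
continuing each of them other than $s_0$ into one half of its loop. Every $s_k$ is
used $g$ times, so we can arrange that each half of each loop is used $g/2$ times.
These networks sum to $\omega$, so $\omega\in\tau(\ccG)$.

Suppose $\omega=\omega'+\omega''$ in $\tau(\ccG)$, with degrees $r$ and $d-r$. The
numbers $x_k=r-\omega'(s_k)$ and $y_k=d-r-\omega''(s_k)$ are non-negative integers
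with $x_k+y_k=1$. Inequality \eqref{eq_odd} at $c$, with $F=\delta(c)$, gives
$\sum x_k\ge r$ and $\sum y_k\ge d-r$. The two sums add up to $d$, so $\sum x_k=r$.
Parity at the loops makes $\omega'(s_1),\dots,\omega'(s_g)$ even, and parity at $c$
then makes $\omega'(s_0)$ even. So all the $x_k\in\{0,1\}$ are congruent to $r$
modulo $2$, and hence equal. Thus $r=0$ or $r=d$.
\end{proof}

\end{document}
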